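\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\proj}[1]{\vert #1\rangle\langle #1\vert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Quantum Affinity and the Second Laws of Memoryless Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}

Can the initial and final states of an open quantum system reveal that information flowed back on the way? Ahmadi \textit{et al.} proposed the quantum affinity as the quantity that fixes the direction of a process and signals backflow. At finite temperature, however, it is not monotone. We construct dressed affinities and prove that they never increase along a continuous evolution without backflow. This holds for all states, coherent or not, in every finite dimension $d$. Unlike the usual second laws, the new laws can be broken by thermal operations. They imply that, for a fixed energy bandwidth $\Delta$, the original affinity rises by at most $(\frac14+o(1))d^2(e^{\beta\Delta}-1)$, however long the evolution lasts, and we show that the constant $\frac14$ is optimal. They also give a third law: without memory the rank of a state cannot decrease, even in infinite time. Finally we settle the general case of a problem solved by Korzekwa and Lostaglio for qubits and for infinite temperature. Markovian quantum dynamics reproduces every thermal transition between energy-incoherent states if and only if at most one level lies above the ground space.

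\medskip\noindent\textbf{Background}

In De Donder's thermodynamics the sign of the affinity tells which way a reaction runs \cite{KP}. Ahmadi, Salimi, Kheirandish and Khorashad \cite{Ahmadi} carried this idea over to a quantum system with Gibbs state $\gamma$. They wrote the entropy production rate \cite{Spohn} as a force times a flow and identified the affinity and its trace as
\begin{equation}\label{eq:A}
A=\ln\gamma-\ln\rho,\qquad \bar A(\rho)=\tr A .
\end{equation}
They proposed that $\bar A$, evaluated on a suitably embedded distribution, decides convertibility of incoherent states under thermal operations. From three qubit examples they also argued that $\bar A$ falls during Markovian evolution and rises when information returns.

Both proposals need amendment. At infinite temperature $\bar A$ orders the distributions $(0.6,0.2,0.2)$ and $(0.45,0.45,0.1)$, although neither majorizes the other. At finite temperature a qubit relaxing from the maximally mixed state to $\gamma$ raises $\bar A$ from $\ln(4\det\gamma)<0$ to zero, with no backflow at all.

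Convertibility itself is now well studied. It is governed by thermomajorization for incoherent states \cite{HO}, and it is constrained by generalized free energies \cite{Brandao}, the vacancy \cite{WG} and quantum Lorenz curves \cite{BG}. Complete entropic conditions are known for covariant Gibbs-preserving channels \cite{Gour}. These laws hold for thermal operations with or without memory, so they cannot tell the two apart from the end points of a process.

Laws that do see memory have been obtained under extra structure. Lostaglio and Korzekwa found a complete set for populations when the generator commutes with the free evolution \cite{LK}. The thermal generators in that class were recently characterized \cite{Luo}, and other monotones follow from symmetries of a given generator \cite{SZ}. Once coherent control is allowed, the laws of Ref.~\cite{LK} fail. Indeed, Korzekwa and Lostaglio \cite{KL} proved that Lindblad dynamics with fixed point $\gamma$ then achieves \emph{every} thermomajorized transition if $d=2$ or if $\gamma$ is uniform. Their work leaves the other cases undecided. To our knowledge, no time-independent law of state conversion beyond those of arbitrary Gibbs-preserving channels has been found for this general class of dynamics.

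Our aim is to find such laws. We will see that they are corrected components of the affinity (\ref{eq:A}). We then determine how far $\bar A$ itself can rise without backflow, and for which Hamiltonians coherence can replace memory.

\medskip\noindent\textbf{Results}

\textbf{Dressed quantum affinities}. Consider a system of dimension $d\ge2$ whose Gibbs state has eigenvectors $\ket1,\dots,\ket d$ and eigenvalues $g_1\ge\dots\ge g_d>0$. Let $\Delta$ be the difference between the highest and lowest energies, and put
\begin{gather}
h=g_d,\qquad \eta=e^{\beta\Delta}-1=g_1/h-1,\nonumber\\
G_k=\sum_{i=d-k+1}^{d}g_i,\qquad
\kappa_k=\frac1h\sum_{i=1}^{k-1}(g_i-g_{d-i}).\label{eq:const}
\end{gather}
Thus $G_k$ is the sum of the $k$ smallest weights. Let $r_1\le\dots\le r_d$ be the eigenvalues of $\gamma^{-1/2}\rho\gamma^{-1/2}$. Taking determinants gives
\begin{equation}\label{eq:comp}
\bar A(\rho)=-\sum_{k=1}^d\ln r_k ,
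\end{equation}
so we regard $-\ln r_k$ as the $k$-th component of the affinity. Let $\Pi_\rho(s)$ project onto the strictly positive eigenspaces of $s\gamma-\rho$, and define
\begin{gather}
X_\rho(s)=\tr[\gamma\,\Pi_\rho(s)],\nonumber\\
\Theta_k(x)=\begin{cases}G_k-x,& x\le G_k-h,\\ h\,e^{(G_k-h-x)/h},& x\ge G_k-h,\end{cases}\nonumber\\
M_k(\rho)=\int_0^{r_k}\Theta_k\big(X_\rho(s)\big)\,ds .\label{eq:M}
\end{gather}
The $k$-th \emph{dressed affinity} is
\begin{equation}
\cA_k(\rho)=-\ln\big[M_k(\rho)/G_k\big].
\end{equation}
It vanishes at equilibrium. It differs from the bare component by an amount bounded independently of the state (see Supplementary Note 3):
\begin{equation}\label{eq:sandwich}
-\ln r_k\le\cA_k\le-\ln r_k+\kappa_k+\ln(G_k/h).
\end{equation}

\textbf{Dressed affinities and the Second Law}. We call a trajectory $\rho_t$ \emph{backflow-free} if it is continuous and $\|\rho_t-s\gamma\|_1$ is nonincreasing in $t$ for every $s\ge0$. In words, the state never becomes easier to distinguish from equilibrium, whatever the prior probabilities \cite{BLP,CKR}. Positive trace-preserving maps contract the trace norm of Hermitian operators. Hence every continuous P-divisible evolution that fixes $\gamma$ is backflow-free.

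We write $\cM$ for the closure of the set of propagators of Lindblad equations $\dot\rho=\mathcal L_t\rho$ with piecewise continuous generators satisfying $\mathcal L_t\gamma=0$. No detailed balance or covariance is assumed, and rates and durations are unrestricted. The set $\cM$ is compact and closed under composition.

Our main result (see Supplementary Notes 1 and 2) is that along every backflow-free trajectory
\begin{equation}\label{eq:law}
\cA_k(\rho_t)\le\cA_k(\rho_0),\qquad k=1,\dots,d .
\end{equation}
The same inequalities hold for every channel in $\cM$.

The reason is geometric. The quantum Lorenz curve of any state contains straight segments with slopes $r_1,\dots,r_d$, each of width at least $h$. A channel may move a segment to a distant place in one step. A continuous evolution must slide it there while the curve moves only towards equilibrium. The exponential in $\Theta_k$ accounts for the loss that sliding entails.

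At infinite temperature $M_k$ is the sum of the $k$ smallest eigenvalues of $\rho$, the quantity used by Vidal for entanglement \cite{Vidal}, and Eq.~(\ref{eq:law}) is ordinary majorization. When $g_1>g_{d-1}$ the laws say more, since thermal operations can increase $\cA_2$ (see Supplementary Note 5). Such an increase proves that information flowed back at some intermediate time, although the end points obey every monotone of Gibbs-preserving channels.

\textbf{How far can the affinity rise?} For a full-rank initial state and a backflow-free trajectory we obtain (see Supplementary Note 3)
\begin{multline}\label{eq:upper}
\bar A(\rho_t)-\bar A(\rho_0)\le d\beta\Delta\\
+\min\Big\{\Big\lfloor\frac{(d-1)^2}{4}\Big\rfloor\eta+\ln d!,\ \frac{d^2\eta}{2}\Big\}.
\end{multline}
The right side depends neither on the state nor on the time. It vanishes at infinite temperature. This explains why the affinity falls during the Markovian stages of the examples in Ref.~\cite{Ahmadi}, all of which are unital. With memory there is no such bound: if $g_1\ge g_{d-1}+g_d$, a Gibbs-preserving channel can raise $\bar A$ by an arbitrary amount.

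The leading term of Eq.~(\ref{eq:upper}) cannot be improved. Let $B(d,\beta\Delta)$ be the supremum of $\bar A(\Lambda\rho)-\bar A(\rho)$ over Hamiltonians of bandwidth $\Delta$, full-rank states $\rho$ and channels $\Lambda\in\cM$. Explicit Lindblad equations (see Supplementary Note 4) show that, for every $\beta\Delta>0$,
\begin{equation}\label{eq:sharp}
\lim_{d\to\infty}\frac{B(d,\beta\Delta)}{d^2\,(e^{\beta\Delta}-1)}=\frac14 .
\end{equation}
The exponential dependence on $\beta\Delta$ is already present for a qutrit, where $B\ge\frac12e^{\beta\Delta}$ whenever $e^{\beta\Delta}\ge4$.

\textbf{Quantum affinity and the Third Law}. Eqs.~(\ref{eq:sandwich}) and (\ref{eq:law}) give
\begin{equation}\label{eq:third}
r_k(\rho_t)\ge\frac{h}{G_k}\,e^{-\kappa_k}\,r_k(\rho_0).
\end{equation}
An invertible Lindblad propagator cannot reduce the rank of a state. The content of Eq.~(\ref{eq:third}) is that a smaller rank cannot even be approached, with unlimited time and unlimited rates. In particular no mixed state can be cooled arbitrarily close to a pure state without memory. A related fact was known for incoherent states under two-level thermal operations, which cannot shrink the support \cite{LAP}. Eq.~(\ref{eq:third}) is quantitative and covers all coherent memoryless protocols.

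\textbf{When can coherence replace memory?} Every transition between incoherent states that a Gibbs-preserving channel can achieve is also achieved by a channel in $\cM$ if and only if
\begin{equation}\label{eq:class}
g_1=g_2=\dots=g_{d-1}
\end{equation}
(see Supplementary Note 5). This contains the two cases of Ref.~\cite{KL} and decides all the others. At finite temperature it means that at most one level, counted with multiplicity, lies above the ground space. When Eq.~(\ref{eq:class}) fails, the single affinity $\cA_2$ provides the obstruction, and choosing a protocol at random does not remove it. The corresponding question for classical two-level operations was answered by Hack and Mendl \cite{HM}. Their no-go results do not cover evolutions that pass through coherent states.

\textbf{Examples}. Take $\gamma=\mathrm{diag}(\frac12,\frac14,\frac14)$ and $\rho=\mathrm{diag}(0,\frac12,\frac12)$. Exchanging the ground level with the excited doublet is a Gibbs-preserving operation, and it takes $\rho$ to the ground state. Without memory, $M_2$ cannot drop below its initial value $1/(2e)$. By Eq.~(\ref{eq:W}) below, the total excited population therefore obeys
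\begin{equation}
p_{\rm exc}(t)\ge\frac1{2e}\approx0.184
\end{equation}
at all times. The bound is not far from the truth. Lemma~\ref{lem:stroke}, with $a=2$ and $b=m=1$, gives a channel in $\cM$ that leaves $p_{\rm exc}=\frac12e^{-2(\sqrt2-1)}\approx0.218$.

As a second example take equally spaced levels, $g_i\propto q^{\,i}$ with $0<q<1$. For every $d\ge3$ we have $\kappa_2=q^{1-d}-q^{-1}>0$. Hence a truncated oscillator with three or more levels has thermal transitions that require memory at every finite temperature.

\textbf{Discussion}. The idea of Ref.~\cite{Ahmadi}, that affinity orients a process and detects backflow, becomes a theorem once each component is dressed by a bounded correction. The resulting laws need only continuity and the absence of backflow. They give the asymptotically optimal bound on the bare affinity, a third law, and the full list of Gibbs states for which memory is dispensable in transitions between incoherent states.

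Three limitations remain. The laws are necessary conditions, and we do not claim that they suffice in general. For the spectra (\ref{eq:class}) with $d\ge3$ and $g_d<g_1$, we have not decided whether memory helps when the end points are themselves coherent. Finally, the protocols that establish Eq.~(\ref{eq:sharp}) create coherence between energy levels, so, as in Ref.~\cite{KL}, they need a phase reference.

\section*{Supplementary Note 1}

We first express $M_k$ through the quantum Lorenz curve \cite{BG}. For real $s$ and $0\le x\le1$ let
\begin{gather*}
F_\rho(s)=\tr(s\gamma-\rho)_+=\max_{0\le T\le1}\tr[T(s\gamma-\rho)],\\
\ell_\rho(x)=\sup_s\,[sx-F_\rho(s)] .
\end{gather*}
Both functions are convex. We have $F_\rho=0$ for $s\le r_1$ and $F_\rho=s-1$ for $s\ge r_d$, while $0\le r_1\le r_d\le1/h$. Hence $\ell_\rho(0)=0$, $\ell_\rho(1)=1$, and the slopes of $\ell_\rho$ lie in $[0,1/h]$. Also $|\ell_\rho-\ell_{\rho'}|\le\|\rho-\rho'\|_1$, so $\ell_\rho(x)$ is jointly continuous.

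Since $2F_\rho(s)=\|\rho-s\gamma\|_1+s-1$, the curve $\ell_{\rho_t}$ is pointwise nondecreasing in $t$ along a backflow-free trajectory. Likewise $\ell_{\Lambda\rho}\ge\ell_\rho$ for any Gibbs-preserving channel $\Lambda$.

We use two standard facts of convex analysis \cite{HL}. The subdifferential of a maximum of affine functions over a compact convex set consists of the slopes of the maximizers. Also, $x\in\partial F_\rho(s)$ if and only if $s\in\partial\ell_\rho(x)$. If $\Pi^0_\rho(s)$ projects onto the kernel of $s\gamma-\rho$, the first fact gives
\begin{equation}\label{eq:sub}
\partial F_\rho(s)=\big[X_\rho(s),\,X_\rho(s)+\tr\gamma\Pi^0_\rho(s)\big].
\end{equation}
By Sylvester's law of inertia, the ranks of $\Pi_\rho(s)$ and $\Pi^0_\rho(s)$ are the numbers of indices with $r_j<s$ and with $r_j=s$, respectively. A projector $P$ of rank $j$ satisfies
\begin{equation}\label{eq:fan}
G_j\le\tr\gamma P\le g_1+\dots+g_j ,
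\end{equation}
where $G_0=0$.

Fix $k$, put $c=G_k-h$, and define
\[
J(\rho)=\{x\ge c\;:\;[x,x+h]\subset\partial F_\rho(r_k)\}.
\]
For $x\in J(\rho)$ the curve $\ell_\rho$ is a straight line of slope $r_k$ on $[x,x+h]$.

\begin{lem}\label{lem:J}
$J(\rho)$ is a nonempty closed subinterval of $[c,1-h]$. If $\rho_n\to\rho$, $x_n\in J(\rho_n)$ and $x_n\to x$, then $x\in J(\rho)$.
\end{lem}

\textbf{Proof.} At $s=r_k$ the projector $\Pi^0$ is nonzero and $\Pi+\Pi^0$ has rank at least $k$. By Eqs.~(\ref{eq:sub}) and (\ref{eq:fan}), $\partial F_\rho(r_k)$ is an interval in $[0,1]$ of length at least $h$, whose right end is at least $c+h$. This proves the first claim. The second holds because $F_\rho(s)$ and $r_k(\rho)$ are continuous, so the subgradient inequalities for $x_n$ and $x_n+h$ pass to the limit. $\square$

Let $\omega(x)=-\Theta_k'(x)=\min\{1,e^{(c-x)/h}\}$. For $c\le x\le1-h$ define
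\begin{equation}\label{eq:N}
N(\rho,x)=\omega(x)\ell_\rho(x+h)+\frac1h\int_c^x\omega(y)\ell_\rho(y)\,dy .
\end{equation}

\begin{lem}\label{lem:N}
(i) If $\ell_\rho\le\ell_\sigma$, then $N(\rho,x)\le N(\sigma,x)$.

(ii) $N(\rho,x)$ is nondecreasing in $x$.

(iii) If $x\in J(\rho)$, then $N(\rho,x)=M_k(\rho)$.

(iv) If $x\in J(\rho)$, $0<\epsilon<h$ and $x-\epsilon\ge c$, then $N(\rho,x-\epsilon)\ge M_k(\rho)-\epsilon^2/h^2$.
\end{lem}

\textbf{Proof.} Claim (i) is immediate from Eq.~(\ref{eq:N}). Write $\ell=\ell_\rho$. The function $N$ is Lipschitz in $x$, and almost everywhere
\begin{equation}\label{eq:dN}
\frac{\partial N}{\partial x}=\omega(x)\Big[\ell'(x+h)-\frac{\ell(x+h)-\ell(x)}{h}\Big].
\end{equation}
This is nonnegative by convexity, which proves (ii).

For (iii), integration by parts gives
\[
N(\rho,x)=\int_0^x\omega(y)\ell'(y)\,dy+\omega(x)[\ell(x+h)-\ell(x)].
\]
For $x\in J(\rho)$ the last term equals $h\omega(x)r_k=\Theta_k(x)r_k$. The functions $\ell'$ and $X_\rho$ are generalized inverses. So, for almost all $y$, $\ell'(y)$ is the measure of the set $\{s\ge0: X_\rho(s)<y\}$. Moreover $X_\rho(s)\le x$ for $s<r_k$, and $X_\rho(s)>x$ for $s>r_k$. Fubini's theorem yields
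\[
\int_0^x\omega(y)\ell'(y)\,dy=\int_0^{r_k}\big[\Theta_k(X_\rho(s))-\Theta_k(x)\big]ds .
\]
Adding the two terms gives $M_k(\rho)$.

For (iv), let $x-\epsilon<y<x$. Then $y+h\in(x,x+h)$, so $\ell'(y+h)=r_k$, and
\[
\ell(y+h)-\ell(y)\ge\ell(y+h)-\ell(x)\ge r_k(h-\epsilon).
\]
The derivative (\ref{eq:dN}) at $y$ is therefore at most $r_k\epsilon/h\le\epsilon/h^2$. Integrating over $y$ and using (iii) proves the claim. $\square$

\section*{Supplementary Note 2}

\begin{thm}\label{thm:law}
For each $k$, the function $M_k$ is continuous on the state space and nondecreasing along every backflow-free trajectory. Moreover $M_k(\Lambda\rho)\ge M_k(\rho)$ for all $\Lambda\in\cM$.
\end{thm}

\textbf{Proof.} Let $\rho_n\to\rho$ and choose $x_n\in J(\rho_n)$. By Lemma~\ref{lem:J}, every accumulation point of $(x_n)$ lies in $J(\rho)$. Since $N$ is jointly continuous, Lemma~\ref{lem:N}(iii) gives $M_k(\rho_n)\to M_k(\rho)$.

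Now let $\rho_t$, $0\le t\le T$, be backflow-free. Choose $x\in J(\rho_0)$ and $x'\in J(\rho_T)$. If $x'\ge x$, parts (i)--(iii) of Lemma~\ref{lem:N} give
\[
M_k(\rho_T)=N(\rho_T,x')\ge N(\rho_0,x)=M_k(\rho_0).
\]

Suppose instead that $x'<x$. Take $n$ so large that $\epsilon=(x-x')/n<h$, and put $x_j=x-j\epsilon$. We claim that there are times
\[
0=t_0\le t_1\le\dots\le t_n=T\quad\text{with}\quad x_j\in J(\rho_{t_j}).
\]
Assume that $t_j$ has been found and that $j+1<n$. Consider the times in $[t_j,T]$ at which $J(\rho_t)$ meets $[x_{j+1},1]$, and those at which it meets $[0,x_{j+1}]$. By Lemma~\ref{lem:J} these two sets are closed and cover $[t_j,T]$. The first contains $t_j$ and the second contains $T$. By connectedness they share a point $t_{j+1}$. Since $J(\rho_{t_{j+1}})$ is an interval, it contains $x_{j+1}$. The last time $t_n=T$ is admissible because $x_n=x'$.

Parts (iii), (i) and (iv) of Lemma~\ref{lem:N}, in that order, now give
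\begin{align*}
M_k(\rho_{t_{j+1}})&=N(\rho_{t_{j+1}},x_{j+1})\ge N(\rho_{t_j},x_{j+1})\\
&\ge M_k(\rho_{t_j})-\epsilon^2/h^2 .
\end{align*}
Summing over $j$ yields
\[
M_k(\rho_T)\ge M_k(\rho_0)-\frac{(x-x')^2}{nh^2},
\]
and we let $n\to\infty$. The argument applies to any subinterval of time. Lindblad trajectories that fix $\gamma$ are backflow-free, so the statement for $\cM$ follows from the continuity of $M_k$. $\square$

The proof does not use that the reference state is fixed. It applies unchanged to a continuous pair $(\rho_t,\gamma_t)$ for which $\|\rho_t-s\gamma_t\|_1$ is nonincreasing and $\gamma_t\ge h\openone$ for a constant $h>0$, provided that $G_k$ is replaced by $kh$.

\section*{Supplementary Note 3}

\begin{thm}\label{thm:upper}
Eq.~(\ref{eq:sandwich}) holds for every state. Eqs.~(\ref{eq:upper}) and (\ref{eq:third}) hold whenever $\rho_t$ is reached from $\rho_0$ by a backflow-free trajectory or by a channel in $\cM$, with $\rho_0$ of full rank in Eq.~(\ref{eq:upper}).
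\end{thm}

\textbf{Proof.} For $s<r_k$ the rank of $\Pi_\rho(s)$ is at most $k-1$. By Eq.~(\ref{eq:fan}),
\[
0\le X_\rho(s)\le g_1+\dots+g_{k-1}=G_k-h+h\kappa_k .
\]
Since $\Theta_k$ is decreasing and $\kappa_k\ge0$,
\begin{equation}
h\,e^{-\kappa_k}r_k\le M_k\le G_k\,r_k .
\end{equation}
This is Eq.~(\ref{eq:sandwich}). Together with Theorem~\ref{thm:law} it gives Eq.~(\ref{eq:third}), and then Eq.~(\ref{eq:comp}) gives
\[
\bar A(\rho_t)-\bar A(\rho_0)\le\sum_{k=1}^d\Big[\kappa_k+\ln\frac{G_k}{h}\Big].
\]
The number $h\kappa_k$ is the sum of the $k-1$ largest of $g_1,\dots,g_{d-1}$ minus the sum of the $k-1$ smallest. Cancelling common terms shows that $\kappa_k\le\min(k-1,d-k)\,\eta$. These minima add up to $\lfloor(d-1)^2/4\rfloor$. Since $G_k/h\le ke^{\beta\Delta}$, the first bound in Eq.~(\ref{eq:upper}) follows.

For the second bound let $r_0=0$, $0\le j<k$ and $r_j<s<r_{j+1}$. Then Eq.~(\ref{eq:fan}) gives
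\[
0\le X_\rho(s)-G_j\le\min(j,d-j)\,h\eta\le dh\eta/2 .
\]
We have $-\Theta_k'\le\Theta_k/h$ everywhere, and $\Theta_k(G_j)=G_k-G_j$ lies between $(k-j)h$ and $(k-j)g_1$. Hence
\[
(k-j)\,h\,e^{-d\eta/2}\le\Theta_k(X_\rho(s))\le(k-j)\,g_1 .
\]
With $S_k=r_1+\dots+r_k$, integration gives $he^{-d\eta/2}S_k\le M_k\le g_1S_k$. By Theorem~\ref{thm:law},
\[
S_k(\rho_t)\ge\lambda S_k(\rho_0),\qquad\lambda=e^{-d\eta/2-\beta\Delta},
\]
for every $k$. Put $y_j=r_j(\rho_t)$ and $z_j=\lambda r_j(\rho_0)$. Then
\[
\sum_j\ln\frac{y_j}{z_j}\ge\sum_j\frac{y_j-z_j}{y_j}\ge0 .
\]
The last step is summation by parts: the partial sums of $y_j-z_j$ are nonnegative, and $1/y_j$ is positive and nonincreasing. Thus $\bar A(\rho_t)-\bar A(\rho_0)\le-d\ln\lambda$, which is the second bound. $\square$

\section*{Supplementary Note 4}

We now construct the optimal protocols. Let $(\phi_j)$ and $(\phi'_j)$ be two orderings of the energy eigenbasis, and let $V_j$ and $V'_j$ be the spans of their first $j$ vectors. Call a channel $\Lambda$ \emph{triangular} if its Kraus operators map $V_j$ into $V'_j$ for every $j$. Equivalently, it maps states supported in $V_j$ to states supported in $V'_j$. Put
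\[
C_j=\bra{\phi'_j}\Lambda(\proj{\phi_j})\ket{\phi'_j}\le1 .
\]
For a Kraus operator $K$ and $v\in V_j$ we have $\bra{\phi'_j}K\ket v=\bra{\phi'_j}K\ket{\phi_j}\langle\phi_j\ket v$. Hence the numbers $C_j$ multiply when triangular channels with matching orderings are composed.

Take $\rho_\delta\propto\sum_j\delta^j\proj{\phi_j}$. Inputs with index below $j$ do not populate $\phi'_j$. Bounding a determinant by the product of its diagonal entries therefore gives
\[
\frac{\det\Lambda\rho_\delta}{\det\rho_\delta}\le\prod_j\Big(C_j+\frac{\delta}{1-\delta}\Big),
\]
and so
\begin{equation}\label{eq:had}
\liminf_{\delta\to0}\big[\bar A(\Lambda\rho_\delta)-\bar A(\rho_\delta)\big]\ge-\sum_j\ln C_j .
\end{equation}

The next lemma exchanges two levels by a path through coherent states, an idea taken from the qubit protocol of Ref.~\cite{KL}. The new ingredient is that the current released along the path is routed through other levels and empties them.

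\begin{lem}\label{lem:stroke}
Let $\ket a$ and $\ket b$ be levels of weights $ah>bh$, and let $\ket{e_1},\dots,\ket{e_m}$, $m\ge0$, be further levels of weight $h$. Suppose that they occur in $(\phi_j)$ in the relative order $b,e_m,\dots,e_1,a$. Obtain $(\phi'_j)$ by exchanging $\ket a$ and $\ket b$. Then there is a triangular $\Lambda\in\cM$ with
\[
C_j=\exp\big[-2(\sqrt{ab}-b)\big]
\]
at the position of each $e_i$. It fixes every energy eigenstate not named above.
\end{lem}

\textbf{Proof.} For $0<\theta<\pi/2$ put
\[
\ket z=\cos\theta\ket a+\sin\theta\ket b,\quad
\ket\psi=\sin\theta\ket a-\cos\theta\ket b .
\]
In the basis $(\psi,z)$ the corresponding block of $\gamma/h$ is
\[
\begin{pmatrix}\alpha&\xi\\ \xi&w\end{pmatrix},\qquad
\alpha+w=a+b,\quad \alpha w-\xi^2=ab,
\]
with $\xi>0$. As $\theta$ grows, $w$ falls from $a$ to $b$. Choose the time $t=a-w$, so that
\begin{equation}\label{eq:target}
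\dot\alpha=1,\qquad\dot w=-1,\qquad2\xi\dot\xi=w-\alpha .
\end{equation}
Let $U_t$ be the rotation that carries this moving basis, and use the Hamiltonian $i\dot U_tU_t^\dagger$. In the moving frame only the dissipator remains. The generator annihilates $\gamma$ precisely when the dissipator, applied to $\gamma/h$, produces the rates (\ref{eq:target}) and leaves all other entries constant.

Define
\begin{gather*}
f=\min\{1,ab/w^2\},\qquad u=\sqrt{(1-f)/w},\\
v=\big(wu+\sqrt{ab/w-wf}\,\big)/\xi .
\end{gather*}
These are real and continuous for $b<w<a$. Take the jump operators
\begin{gather*}
\sqrt{f/w}\,\ket{e_1}\bra z,\qquad
\sqrt f\,\ket{e_{i+1}}\bra{e_i}\quad(1\le i\le m),\\
(u\ket\psi+v\ket z)\bra z ,
\end{gather*}
where $e_{m+1}=\psi$. Each of $e_1,\dots,e_m$ gains and loses weight at the same rate $f$, and no coherences involving these levels are generated. On the block the dissipator gives
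\begin{gather*}
\dot\alpha=-\dot w=f+wu^2=1,\\
\dot\xi=wuv-\frac\xi2\Big(\frac fw+u^2+v^2\Big).
\end{gather*}
Using $f/w+u^2=1/w$ and the definitions of $u$ and $v$, we find
\begin{align*}
2\xi\dot\xi&=w^2u^2-(\xi v-wu)^2-\xi^2/w\\
&=w(1-f)-\Big(\frac{ab}{w}-wf\Big)-\Big(\alpha-\frac{ab}{w}\Big)\\
&=w-\alpha .
\end{align*}
Thus Eq.~(\ref{eq:target}) holds and $\mathcal L_t\gamma=0$.

Place $\psi$ at the position of $b$ and $z$ at the position of $a$. In this ordered moving basis every jump operator $L$ is upper triangular and every $L^\dagger L$ is diagonal. By the expansion in the number of jumps, the propagator is triangular between the initial and final moving bases. A system starting in $e_i$, $i\le m$, leaves at rate $f$ into the span of earlier vectors and never returns. Its survival probability is $\exp(-\int f\,dt)$.

Let $\Lambda_\epsilon$ be the propagator from $w=a-\epsilon$ to $w=b+\epsilon$, and let $\Lambda\in\cM$ be a subsequential limit as $\epsilon\to0$. Up to a sign, the end bases converge to $(\phi_j)$ and $(\phi'_j)$, so $\Lambda$ is triangular. Finally,
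\[
\int_b^a\min\{1,ab/w^2\}\,dw=2(\sqrt{ab}-b).
\]
The other levels are untouched throughout. $\square$

\begin{thm}\label{thm:lower}
Let $\beta\Delta>0$ and $d=n+m+L$ with positive integers $n,m,L$. Then
\[
B(d,\beta\Delta)\ge\frac{2nm}{1+e^{\beta\Delta/2L}}\,\eta .
\]
Consequently Eq.~(\ref{eq:sharp}) holds.
\end{thm}

\textbf{Proof.} Put $b_i=e^{i\beta\Delta/L}$ for $0\le i\le L$. Take one level of each relative weight $b_{L-1},\dots,b_1$ (the ladder), then $m+1$ light levels of relative weight $b_0=1$, then $n$ heavy levels of relative weight $b_L$, in that order.

A round consists of $L$ applications of Lemma~\ref{lem:stroke}. Let $P$ be the first position after the light block. Exchange the level at $P$ with each ladder level from left to right, and finally with the first light level. In these steps $(a,b)=(b_i,b_{i-1})$ for $i=L,\dots,1$. In every step the last $m$ light levels lie between the two exchanged positions, and they serve as $e_1,\dots,e_m$.

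After the round a heavy level stands in front of the ladder, and both the ladder and the light block have moved one place to the right. We can therefore perform $n$ rounds. The resulting channel is triangular, belongs to $\cM$, and satisfies
\begin{align*}
-\sum_j\ln C_j&\ge2nm\sum_{i=1}^L\big(\sqrt{b_ib_{i-1}}-b_{i-1}\big)\\
&=\frac{2nm\,\eta}{1+e^{\beta\Delta/2L}} .
\end{align*}
Eq.~(\ref{eq:had}) proves the inequality. Choose $L=\lceil\sqrt d\,\rceil$ and $|n-m|\le1$. The lower bound is then $(\frac14-o(1))d^2\eta$, which matches Eq.~(\ref{eq:upper}). $\square$

For $d=3$ and $a=e^{\beta\Delta}\ge4$, take relative weights $a$, $a/4$ and $1$. A single application of Lemma~\ref{lem:stroke} with $b=a/4$ and $m=1$ gives $B\ge a/2$, as stated in the Results.

\section*{Supplementary Note 5}

\begin{thm}\label{thm:class}
(i) Suppose $g_1=g_{d-1}$. If $\rho$ and $\sigma$ are diagonal in the energy eigenbasis and a Gibbs-preserving channel maps $\rho$ to $\sigma$, then $\sigma=\Lambda\rho$ for some $\Lambda\in\cM$.

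(ii) Suppose $g_1>g_{d-1}$. There are diagonal states $\rho$ and $\sigma$, with $\sigma$ the image of $\rho$ under a Gibbs-preserving channel, such that
\begin{equation}\label{eq:gap}
\frac12\|\tau-\sigma\|_1\ge\frac{h^2\big[e^{-\kappa_2}-(1-\kappa_2)_+\big]}{g_{d-1}(1-g_1)}>0
\end{equation}
for every $\tau$ reached from $\rho$ by a backflow-free trajectory or by a channel in $\cM$, and for every mixture of such states.
\end{thm}

\textbf{Proof of (ii).} Here $d\ge3$ and $\kappa_2=(g_1-g_{d-1})/h>0$. Put $\nu=1/(1-g_1)$. Choose a diagonal operator $\zeta$ with $0\le\zeta\le\gamma$ and $\tr\zeta=g_1$ by filling the levels to their Gibbs weights in the order $d,d-1,\dots$ until the trace is reached. Set
\[
\rho=\nu(\gamma-g_1\proj1),\qquad\sigma=\nu(\gamma-\zeta).
\]
Consider the channel that tests whether the system is in level $1$, prepares $\zeta/g_1$ if it is, and prepares $\sigma$ otherwise. It fixes $\gamma$ and maps $\rho$ to $\sigma$. Being classical, this transition is also achieved to arbitrary accuracy by thermal operations \cite{HO}.

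For $\rho$ we have $r_1=0$, $r_2=\nu$ and $X_\rho=g_1$ on $(0,\nu)$. Hence $M_2(\rho)=\nu he^{-\kappa_2}$. Define
\[
W=\frac{h}{g_{d-1}}\proj{d-1}+\proj d ,\qquad 0\le W\le1 .
\]
For any state $\tau$, the number $\tr(W\tau)/h$ is a sum of two diagonal entries of $\gamma^{-1/2}\tau\gamma^{-1/2}$, so it is at least $r_1+r_2$. Also $X_\tau\ge h$ on $(r_1,r_2)$, which gives
\[
M_2(\tau)\le G_2r_1+g_{d-1}(r_2-r_1)\le g_{d-1}(r_1+r_2).
\]
Therefore
\begin{equation}\label{eq:W}
\tr(W\tau)\ge\frac{h}{g_{d-1}}\,M_2(\tau).
\end{equation}
By Theorem~\ref{thm:law}, every reachable $\tau$ satisfies
\[
\tr(W\tau)\ge\frac{\nu h^2}{g_{d-1}}\,e^{-\kappa_2}.
\]
This inequality is linear in $\tau$, so it survives mixing. On the other hand $\sigma_{dd}=0$ and $\sigma_{d-1,d-1}=\nu(g_{d-1}+h-g_1)_+$, so
\[
\tr(W\sigma)=\frac{\nu h^2}{g_{d-1}}\,(1-\kappa_2)_+ .
\]
Subtracting proves Eq.~(\ref{eq:gap}). Eq.~(\ref{eq:W}) also shows that $\cA_2(\sigma)>\cA_2(\rho)$. $\square$

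If $g_1\ge g_{d-1}+g_d$, this $\sigma$ has at least two zero eigenvalues, while $\rho$ has one. The same channel maps $(1-\epsilon)\rho+\epsilon\gamma$ to $(1-\epsilon)\sigma+\epsilon\gamma$. It raises $\bar A$ by at least $\ln(1/\epsilon)-(d-2)\ln\nu$, which is unbounded as $\epsilon\to0$.

\textbf{Proof of (i).} We show that $\cM$ contains the required two-level operations, and then decompose the transition into them. The decomposition is a classical argument of the kind used in Refs.~\cite{HM,Perry}. We include it for completeness and do not claim it as new.

Put $g=g_1$. Call level $d$ light and the others heavy. The set $\cM$ contains three kinds of operation.

First, it contains permutations of levels of equal weight, which are generated by Hamiltonians commuting with $\gamma$. Second, it contains partial thermalizations of two levels $i,j$, generated by the jumps $\sqrt{g_i}\ket i\bra j$ and $\sqrt{g_j}\ket j\bra i$. These move any amount of population from one level to the other, up to the point where the ratios $p_i/g_i$ and $p_j/g_j$ agree.

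Third, it contains the $\beta$-swap \cite{LAP} of the light level with a heavy one. If $h=g$ this is a permutation. Otherwise apply Lemma~\ref{lem:stroke} with $m=0$ and with the light level placed first. The channel sends the light level to the heavy one, and preservation of $\gamma$ then fixes the image of the heavy level. If the light and heavy levels have ratios $r$ and $r'$, their new ratios are
\begin{equation}\label{eq:swap}
r'\qquad\text{and}\qquad\frac{hr+(g-h)r'}{g},
\end{equation}
respectively.

For a diagonal state, list the levels by increasing ratio and assign to them consecutive intervals of $[0,1]$ of lengths $g_i$. On each interval $\ell'$ equals the ratio of its level. Starting from the list for $\rho$, move the light level to the place it occupies in the list for $\sigma$, by $\beta$-swaps with one neighbour at a time.

At every stage each level carries the mean of $\ell'_\rho$ over its current interval, and $\ell'_\rho$ is constant on the interval of the light level. Indeed, since $h\le g$, the new interval of the light level lies inside the old interval of its heavy neighbour, which has not been touched before. The two means are then exactly the values (\ref{eq:swap}).

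Next permute the heavy levels so that the whole list agrees with that of $\sigma$, and number the levels along this list. Let $p_i$ be the present populations and $q_i$ those of $\sigma$. Since $\ell_\rho\le\ell_\sigma$,
\begin{equation}\label{eq:partial}
\sum_{i\le n}p_i\le\sum_{i\le n}q_i\qquad\text{for all }n .
\end{equation}
If $p\ne q$, let $j$ be the first index with $p_j>q_j$. By Eq.~(\ref{eq:partial}) there is an $i<j$ with $p_i<q_i$. Move the population $\min\{q_i-p_i,\,p_j-q_j\}$ from $j$ to $i$. This is a partial thermalization, because $q_i/g_i\le q_j/g_j$. It preserves Eq.~(\ref{eq:partial}), because $p_n\le q_n$ for all $n<j$ both before and after the move. It also makes at least one more population agree with its target. After at most $d-1$ such steps the state is $\sigma$. $\square$

\end{document}
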